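\documentclass[12pt]{article}
\usepackage[margin=2.2cm]{geometry}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{hyperref}
\newtheorem{lemma}{Lemma}[section]
\DeclareMathOperator{\Dom}{Dom}
\DeclareMathOperator{\ctg}{ctg}
\DeclareMathOperator{\tg}{tg}

\begin{document}
\title{Determinants of pseudo-laplacians and partial products of eigenvalues for line bundles over Riemann surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\Delta$ be an invertible Dolbeault Laplacian in a hermitian line bundle over a compact Riemann surface. We give a short proof of the formulas of Kokotov and Korikov which compare $\det\Delta$ with the regularized determinants of the associated pseudo-laplacians, and we correct their overall sign. By the min-max principle, the product of the first $N$ eigenvalues of a pseudo-laplacian is controlled by two explicit $N\times N$ determinants with the same asymptotics. The comparison formulas follow by one integration by parts, as in Mertens' theorem on primes. The proof uses no trace formula, no contour integral, and no expansion of the resolvent kernel.
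\end{abstract}

\section{Introduction}

Let $(L,h)$ be a holomorphic line bundle with a smooth hermitian metric over a compact Riemann surface $X$, and let $\rho^{-2}|dz|^2$ be a smooth conformal metric on $X$. The Dolbeault Laplacian
\begin{equation}
\label{Dol}
\Delta u=-4\rho^2h^{-1}\partial(h\overline{\partial}u)
\end{equation}
is a non-negative self-adjoint operator in $L_2(X;L)$ with domain $H^2(X;L)\subset C(X;L)$. As in \cite{KK}, we suppose that $h^0(L)=0$, so that $\Delta$ is invertible.

Fix $P\in X$, put $\dot X=X\setminus\{P\}$, and denote by $\dot\Delta$ the closure of the restriction of $\Delta$ to $C_c^\infty(\dot X;L)$. Near $P$, we trivialize $L$ by a holomorphic frame, scaled by a constant so that $h(P)=1$. Let $\mathsf 1$ be a smooth section with $\mathsf 1(P)=1$, and let $G\in L_2(X;L)$ be the Green function with pole at $P$, that is,
\begin{equation}
\label{Green}
(\Delta v,G)=v(P)\qquad (v\in H^2(X;L)).
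\end{equation}
For $\alpha\in(-\pi/2,\pi/2]$, the extension $\Delta_\alpha$ of $\dot\Delta$ is defined by
\begin{equation}
\label{domain}
\begin{gathered}
\Dom\Delta_\alpha=\{u=c(G\sin\alpha+\mathsf 1\cos\alpha)+\tilde u \mid c\in\mathbb C,\ \tilde u\in\Dom\dot\Delta\},\\
\Delta_\alpha u=\Delta(u-cG\sin\alpha).
\end{gathered}
\end{equation}
Here $\Delta_0=\Delta$. The other operators are the \emph{pseudo-laplacians}, studied by Colin de Verdi\`ere \cite{CdV} for functions and by Kokotov and Korikov \cite{KK} for sections of $L$. The operator $\Delta_{\pi/2}$ has the zero mode $G$, so the determinants are considered for $0<|\alpha|<\pi/2$.

Let $\lambda_1\le\lambda_2\le\dots$ and $\mu_1\le\mu_2\le\dots$ be the eigenvalues of $\Delta$ and $\Delta_\alpha$, counted with multiplicities. The function $\zeta(s|\Delta)=\sum\lambda_j^{-s}$ ($\Re s>1$) extends meromorphically to $\mathbb C$ and is regular at zero, and $\det\Delta=\exp(-\zeta'(0|\Delta))$; see \cite{BGV}, Section 9.6. For $\zeta(s|\Delta_\alpha)=\sum\mu_j^{-s}$, the origin is a branch point, and one uses the definition of Kirsten, Loya, and Park \cite{KLP},
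\begin{equation}
\label{regdet}
{\det}^{(r)}\Delta_\alpha=\exp\big(-\partial_s\zeta^{(r)}(s|\Delta_\alpha)\big|_{s=0}\big),\qquad \zeta^{(r)}(s|\Delta_\alpha)=\zeta(s|\Delta_\alpha)+s\log s.
\end{equation}
Here $\log s$ is the principal branch, and $s$ approaches zero within any sector $|\arg s|\le\theta<\pi/2$. For a negative eigenvalue, any value of its logarithm may be chosen.

In Section \ref{sec comp}, we show that, for every $0<|\alpha|<\pi/2$, the function $\zeta(s|\Delta_\alpha)$ extends meromorphically to $\Re s>0$, the derivative in (\ref{regdet}) exists, and
\begin{equation}
\label{main}
\frac{{\det}^{(r)}\Delta_\alpha}{\det\Delta}=4\pi e^\gamma\ctg\alpha,
\end{equation}
$\gamma$ being Euler's constant.

This formula also has a local version. Let $z$ be a holomorphic coordinate with $z(P)=0$, and put
\begin{equation}
\label{Gas}
G_{as}(z)=-\frac{1-az}{4\pi}\log|z|^2,\qquad a=\partial\log h(0).
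\end{equation}
(The term $z\log\overline z$ of \cite{KK} is taken here in the single-valued form $z\log|z|^2$.) For non-zero $\beta\in(-\pi/2,\pi/2]$, let $\Delta^{(\beta)}$ act in $\dot X$ by expression (\ref{Dol}). Its domain consists of the sections $u\in H^2_{loc}(\dot X;L)$ which near $P$ have the form
$$u=c(G_{as}\sin\beta+\cos\beta)+\tilde u,\qquad c\in\mathbb C,\quad \tilde u\in H^2,\quad \tilde u(P)=0.$$
The \emph{Robin mass} is $m(P)=\lim_{x\to P}\big(G(x)+\frac1{2\pi}\log d(x,P)\big)$, where $d$ is the distance on $X$. In Section \ref{sec pseudo}, we check that
\begin{equation}
\label{param}
\Delta^{(\beta)}=\Delta_\alpha\qquad\text{for}\qquad \ctg\alpha=\ctg\beta-m(P)-\frac1{2\pi}\log\rho(0).
\end{equation}
Therefore, whenever $\Delta^{(\beta)}$ has no zero mode, (\ref{main}) gives
\begin{equation}
\label{mainloc}
\frac{{\det}^{(r)}\Delta^{(\beta)}}{\det\Delta}=4\pi e^\gamma\Big(\ctg\beta-m(P)-\frac1{2\pi}\log\rho(0)\Big).
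\end{equation}

Formulas (\ref{main}) and (\ref{mainloc}) are the main result of \cite{KK}, where both are printed with an additional minus sign. That sign is incompatible with the principal branch in (\ref{regdet}). Indeed, for $0<\alpha<\pi/2$ the operator $\Delta_\alpha$ is positive by (\ref{inverse}) below, so $\zeta^{(r)}(s|\Delta_\alpha)$ is real for $0<s<1$ and the determinant is positive. The formulas exactly as printed in \cite{KK} are obtained by replacing $\log s$ in (\ref{regdet}) with $\log(-s)=\log s\pm\pi i$, which multiplies the determinant by $-1$. The minus sign in the scalar formula of Aissiou, Hillairet, and Kokotov (\cite{AHK}, Theorem 1) agrees with (\ref{mainloc}), since their singular term is $+\frac1{2\pi}\log d$. The evaluation of $m(P)$ and the results on $\zeta(1)$ in \cite{KK} are independent of the comparison formulas and are not treated here.

The proofs in \cite{AHK,KK} follow the scheme of Hillairet and Kokotov \cite{HK}; for a recent related treatment of conic metrics, see Liou \cite{Liou}. The trace of the difference of the resolvents is expressed through the scattering coefficient and integrated along a contour around a cut. Fay's expansion of the resolvent kernel, with a remainder that can be differentiated, then reduces the singular part to an exponential integral. Finally, the constant is found by sending an auxiliary cut-off to infinity. We work instead with the eigenvalues themselves and prove by linear algebra that
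\begin{equation}
\label{product}
\prod_{j:\ \lambda_j\le t}\frac{\lambda_j}{\mu_j}\sim\frac{\tg\alpha}{4\pi}\log t\qquad(t\to+\infty).
\end{equation}
Formula (\ref{main}) is an Abelian consequence of (\ref{product}).

The only asymptotic fact needed for (\ref{product}) is the leading term of the local Weyl law for the unperturbed operator,
\begin{equation}
\label{Weyl}
W(t):=\sum_{\lambda_j\le t}|\varphi_j(P)|^2\sim\frac{t}{4\pi}\qquad(t\to+\infty),
\end{equation}
where $\{\varphi_j\}$ is an orthonormal basis with $\Delta\varphi_j=\lambda_j\varphi_j$. This classical law is the heat kernel asymptotics $\sum e^{-\epsilon\lambda_j}|\varphi_j(P)|^2\sim(4\pi\epsilon)^{-1}$, $\epsilon\to+0$, restated by means of Karamata's theorem (for both, see \cite{BGV}, Chapter 2).

The devices we combine are old. Formula (\ref{inverse}) is Krein's formula at zero, and the interlacing of the two spectra goes back to \cite{CdV} in the scalar case. Of the two matrices in the proof of (\ref{product}), one is the Rayleigh--Ritz matrix, and the other comes from the truncation used by Weinberger and by Bazley and Fox \cite{BF} to bound eigenvalues from below. The passage from (\ref{product}) to (\ref{main}) imitates the computation of the constant in Mertens' theorem (\cite{HW}, Theorem 428). In the opposite direction, Rudnick and Uebersch\"ar \cite{RU} used a trace formula and a Tauberian theorem to estimate the average of the gaps $\lambda_j-\mu_j$ on flat tori.

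\section{Pseudo-laplacians}
\label{sec pseudo}

Here we compute $\Delta_\alpha^{-1}$ and verify (\ref{param}).

\begin{lemma}
\label{lem dom}
$\Dom\dot\Delta=\{v\in H^2(X;L)\mid v(P)=0\}$.
\end{lemma}
\begin{proof}
By ellipticity, $\Dom\dot\Delta$ is the closure of $C_c^\infty(\dot X;L)$ in $H^2(X;L)$. A bounded functional on $H^2(X;L)$ that annihilates $C_c^\infty(\dot X;L)$ is a distribution of class $H^{-2}$ supported at $P$. In a local coordinate, its Fourier transform is a polynomial $p$ with $\int_{\mathbb R^2}|p(\xi)|^2(1+|\xi|^2)^{-2}d\xi<\infty$. Hence $p$ is constant, and such functionals are exactly the multiples of $v\mapsto v(P)$. It remains to apply the Hahn--Banach theorem.
\end{proof}

Thus, definition (\ref{domain}) reads
\begin{equation}
\label{domain2}
\Delta_\alpha(v+cG)=\Delta v,\qquad v\in H^2(X;L),\quad c\in\mathbb C,\quad v(P)\sin\alpha=c\cos\alpha.
\end{equation}
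The decomposition $v+cG$ is unique: if $G$ belonged to $H^2(X;L)$, then functional (\ref{Green}) would be bounded in the $L_2$-norm.

\begin{lemma}
\label{lem inv}
For $|\alpha|<\pi/2$, the operator $\Delta_\alpha$ is self-adjoint and has the compact inverse
\begin{equation}
\label{inverse}
\Delta_\alpha^{-1}=\Delta^{-1}+\tg\alpha\,(\cdot,G)G.
\end{equation}
\end{lemma}
\begin{proof}
By (\ref{domain2}) and (\ref{Green}), the equation $\Delta_\alpha(v+cG)=f$ has the unique solution $v=\Delta^{-1}f$, $c=v(P)\tg\alpha=(f,G)\tg\alpha$. The right-hand side of (\ref{inverse}) is compact and self-adjoint, and the inverse of an injective self-adjoint operator is self-adjoint.
\end{proof}

No self-adjoint extension of $\dot\Delta$ without zero modes is missed in this way. Indeed, the range of such an extension is dense and contains the closed hyperplane $\operatorname{Ran}\dot\Delta=G^\perp$, so it is the whole space. Its inverse is self-adjoint and agrees with $\Delta^{-1}$ on $G^\perp$, and therefore has the form (\ref{inverse}).

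\begin{lemma}
\label{lem param}
The limit defining $m(P)$ exists, and {\rm(\ref{param})} holds.
\end{lemma}
\begin{proof}
Let $\delta$ be the Dirac distribution in the $z$-plane. Since $\overline\partial G_{as}=-(1-az)/(4\pi\overline z)$ and $\partial(1/\overline z)=\pi\delta$, we have
$$\Delta G_{as}=\rho^2(0)\,\delta+\frac{\rho^2}{\pi h}\,\frac{\partial\big(h\,(1-az)\big)}{\overline z}.$$
The last term is bounded, because its smooth numerator vanishes at $z=0$ by the choice of $a$. On the other hand, (\ref{Green}) means that $\Delta G=\rho^2(0)\,\delta$. Let $\chi$ be a cut-off function supported in the coordinate neighborhood and equal to one near $P$. By elliptic regularity, $w=G-\chi G_{as}\in H^2(X;L)$. As $w$ is continuous and $d(x,P)\sim|z(x)|/\rho(0)$, the limit $m(P)$ exists and
$$w(P)=m(P)+\frac1{2\pi}\log\rho(0).$$
(This number is real, since the Green kernel is hermitian.) The domain of $\Delta^{(\beta)}$ consists of the sections
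$$v+c\chi G_{as}=(v-cw)+cG,\qquad v\in H^2(X;L),\quad v(P)=c\ctg\beta.$$
The last condition is equivalent to $(v-cw)(P)=c(\ctg\beta-w(P))$, which is the condition in (\ref{domain2}) with $\ctg\alpha=\ctg\beta-w(P)$. The two operators act in the same way because $\Delta G=0$ in $\dot X$.
\end{proof}

\section{Comparison of determinants}
\label{sec comp}

In this section, $0<|\alpha|<\pi/2$, $\tau=\tg\alpha$, and $B=\Delta_\alpha^{-1}$. We denote by $N=N(t)$ the number of eigenvalues $\lambda_j\le t$, and we choose the phases of the eigensections so that $\varphi_j(P)\ge0$. Then (\ref{Green}) gives $G=\sum g_j\varphi_j$ with $g_j=\varphi_j(P)/\lambda_j\ge0$. Since $W(\lambda_N)=W(t)$, law (\ref{Weyl}) implies that $\lambda_N\sim t$ as $t\to+\infty$. By partial summation, it also implies
\begin{equation}
\label{sums}
\begin{aligned}
S&:=\sum_{j\le N}\lambda_jg_j^2=\frac{W(t)}{t}+\int_0^t\frac{W(p)}{p^2}\,dp\sim\frac{\log t}{4\pi},\\
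R&:=\lambda_N\sum_{j>N}g_j^2\le2t\int_t^{+\infty}\frac{W(p)}{p^3}\,dp=O(1).
\end{aligned}
\end{equation}

\paragraph{Interlacing of the eigenvalues.}
For a bounded self-adjoint operator $A$, put
$$\nu_k(A)=\sup_{\dim V=k}\ \min_{v\in V,\ \|v\|=1}(Av,v).$$
By the min-max principle, $\nu_k(A)$ is the $k$-th largest eigenvalue of $A$ if $A$ is a matrix, or if $A$ is compact and $\nu_k(A)>0$. The numbers $\nu_k(A)$ are monotone in $A$ and do not increase under compression to a subspace. If $A'-A$ is non-negative and of rank one, then
\begin{equation}
\label{rankone}
\nu_{k+1}(A')\le\nu_k(A)\le\nu_k(A').
\end{equation}

If $\tau>0$, then $B$ is positive and $\nu_k(B)=1/\mu_k$. If $\tau<0$, then the form of $B$ is positive on $G^\perp$, while for $v=\sum_{j\le N}\lambda_jg_j\varphi_j$ and large $t$ we have $(Bv,v)=S(1+\tau S)<0$. Hence $B$ has exactly one negative eigenvalue, $1/\mu_1$, and $\nu_k(B)=1/\mu_{k+1}$. In both cases, (\ref{inverse}) and (\ref{rankone}) yield
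\begin{equation}
\label{interlace}
\mu_1\le\lambda_1\le\mu_2\le\lambda_2\le\dots,\qquad \tau\mu_1>0.
\end{equation}

\paragraph{Derivation of formula (\ref{product}).}
Let $Q$ be the orthogonal projection onto the span of $\varphi_1,\dots,\varphi_N$, and define the truncation $T$ of $\Delta$ by $T\varphi_j=\min(\lambda_j,\lambda_N)\varphi_j$. We compare $B$ with
$$B_-=QBQ,\qquad B_+=T^{-1}+\tau(\cdot,G)G.$$
We have $0\le B_+-B\le\lambda_N^{-1}I$, and $B$ is compact. Hence both $B_\pm$ converge to $B$ in norm as $t\to+\infty$.

Let $\psi$ be the unit vector in the direction of $\sum_{j\ge N}g_j\varphi_j$; this sum is non-zero because $W$ is unbounded. Then $T\psi=\lambda_N\psi$, and $G$ lies in the span of $\varphi_1,\dots,\varphi_{N-1},\psi$. Consequently,
$$B_-=M_-\oplus0,\qquad B_+=M_+\oplus\lambda_N^{-1}I,$$
where $M_-$ and $M_+$ are $N\times N$ matrices in the orthonormal systems $\varphi_1,\dots,\varphi_N$ and $\varphi_1,\dots,\varphi_{N-1},\psi$, respectively. Explicitly, $M_\pm=D+\tau b_\pm b_\pm^\top$ with $D=\operatorname{diag}(\lambda_1^{-1},\dots,\lambda_N^{-1})$ and
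$$b_-=(g_1,\dots,g_N)^\top,\qquad b_+=\Big(g_1,\dots,g_{N-1},\big(\textstyle\sum_{j\ge N}g_j^2\big)^{1/2}\Big)^\top.$$
The identity $\det(D+\tau bb^\top)=(1+\tau b^\top D^{-1}b)\det D$ gives
\begin{equation}
\label{dets}
\lambda_1\cdots\lambda_N\det M_-=1+\tau S,\qquad \lambda_1\cdots\lambda_N\det M_+=1+\tau S+\tau R.
\end{equation}
By (\ref{sums}), both expressions are asymptotic to $\frac{\tau}{4\pi}\log t$.

Put $n=N$ if $\tau>0$ and $n=N-1$ if $\tau<0$. Applying (\ref{rankone}) to $M_\pm$ and $D$, we get $\nu_k(M_\pm)\ge\lambda_N^{-1}$ for $k\le n$. In particular, the summand $\lambda_N^{-1}I$ does not affect $\nu_k(B_+)$ for these $k$. Since $M_-$ is a compression of $B$ and $B\le B_+$, it follows that
\begin{equation}
\label{bracket}
0<\nu_k(M_-)\le\nu_k(B)\le\nu_k(B_+)=\nu_k(M_+)\qquad(1\le k\le n).
\end{equation}
For $\tau>0$, the product of inequalities (\ref{bracket}) is
$$\det M_-\le\frac1{\mu_1\cdots\mu_N}\le\det M_+,$$
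and (\ref{product}) follows from (\ref{dets}). For $\tau<0$ and large $t$, determinants (\ref{dets}) are negative, so the remaining eigenvalues $\nu_N(M_\pm)$ are negative. They are therefore the lowest points of the spectra of $B_\pm$, and they tend to the lowest point $1/\mu_1$ of the spectrum of $B$. The product of inequalities (\ref{bracket}) is now
$$\frac{\det M_-}{\nu_N(M_-)}\le\frac1{\mu_2\cdots\mu_N}\le\frac{\det M_+}{\nu_N(M_+)},$$
and (\ref{product}) again follows from (\ref{dets}).

\paragraph{Comparison of $\zeta(s|\Delta)$ and $\zeta(s|\Delta_\alpha)$.}
By (\ref{interlace}), the intervals $[\log\mu_j,\log\lambda_j]$ with $j\ge2$ lie in $[\log\lambda_1,+\infty)$ and have disjoint interiors. Let $\Omega$ be their union, and let $H(x)$ be the length of $\Omega\cap(-\infty,x]$. For $\Re s>1$, integration by parts gives
\begin{equation}
\label{zetadiff}
\zeta(s|\Delta_\alpha)-\zeta(s|\Delta)-(\mu_1^{-s}-\lambda_1^{-s})=s\int_\Omega e^{-sx}dx=s^2\int_{\mathbb R}H(x)e^{-sx}dx.
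\end{equation}
The integrals are holomorphic for $\Re s>0$, which provides the continuation of $\zeta(s|\Delta_\alpha)$.

The intervals with $j\le N$ lie to the left of $\log\lambda_N$, and the others lie to the right of it. Hence
$$0\le H(\log t)-\sum_{j=2}^{N}\log\frac{\lambda_j}{\mu_j}\le\log\frac{t}{\lambda_N}\to0\qquad(t\to+\infty),$$
and (\ref{product}) becomes
$$H(x)=\log x+C+o(1)\quad(x\to+\infty),\qquad C=\log\frac{\tau\mu_1}{4\pi\lambda_1}\in\mathbb R.$$
Put $r(x)=H(x)-\log x-C$ for $x>0$ and $r(x)=H(x)$ for $x\le0$. The function $r$ is locally integrable, vanishes near $-\infty$, and tends to zero at $+\infty$. For $|\arg s|\le\theta<\pi/2$ and any $x_0>0$,
$$\Big|s\int_{\mathbb R}r(x)e^{-sx}dx\Big|\le|s|\int_{-\infty}^{x_0}|r(x)|e^{-x\Re s}dx+\frac{1}{\cos\theta}\sup_{x\ge x_0}|r(x)|.$$
Letting $s\to0$ and then $x_0\to+\infty$, we see that the left-hand side tends to zero with $s$. The main term is evaluated by means of $\Gamma'(1)=-\gamma$:
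$$s\int_0^{+\infty}(\log x+C)e^{-sx}dx=C-\gamma-\log s\qquad(\Re s>0).$$
Substituting this into (\ref{zetadiff}) and expanding $\mu_1^{-s}-\lambda_1^{-s}$, we obtain in every such sector
$$\zeta^{(r)}(s|\Delta_\alpha)-\zeta(s|\Delta)=\kappa s+o(s),\qquad \kappa=\log\lambda_1-\log\mu_1+C-\gamma.$$
Thus, the derivative in (\ref{regdet}) exists and equals $\zeta'(0|\Delta)+\kappa$. (By Cauchy's estimate in a slightly wider sector, it is also the limit of $\partial_s\zeta^{(r)}(s|\Delta_\alpha)$ as $s\to0$.) Whichever value of $\log\mu_1$ is used,
$$\frac{{\det}^{(r)}\Delta_\alpha}{\det\Delta}=e^{-\kappa}=\frac{\mu_1}{\lambda_1}\cdot\frac{4\pi\lambda_1}{\tau\mu_1}\cdot e^\gamma=4\pi e^\gamma\ctg\alpha.$$
This proves (\ref{main}) and, together with Lemma \ref{lem param}, also (\ref{mainloc}). \qed

\end{document}
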